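\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{result}{Result}

\begin{document}

\title{Late-time fate of three modified holographic dark energy models in bulk-brane interaction at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the late-time behavior of a brane Universe whose Dark Energy (DE) exchanges energy with the bulk at the rate $\Gamma=3b^2(1+u)H$, where $u$ is the ratio of dark radiation to brane energy density. We treat the holographic model with Granda-Oliveros cut-off, the Modified Holographic Ricci model and the Chen-Jing higher-derivative model. No scale factor is assumed, and both the high-energy terms and a bulk pressure proportional to the flux are kept. We prove that no Big Rip occurs, and that every solution which expands forever with positive DE density converges to a fixed point. For solutions driven by DE and zero bulk pressure, the scale factor is asymptotically of de Sitter, intermediate or power law form, according to whether the coefficient of $3H^2$ in the DE density is below, equal to or above $1+3b^2/4$. We obtain the exact limits of $u$ and of the Equation of State (EoS) parameter $\omega_D$, and explicit conditions on the present data under which they are reached. The limit of $u$ is negative. The power law and emergent scale factors previously adopted for these models are shown not to solve the equations for which they were adopted.
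\end{abstract}

\section{Introduction}

Observations of type Ia supernovae show that the cosmic expansion is accelerating \cite{sn}. The proposed explanations include a cosmological constant, a dynamical Dark Energy (DE) and a modification of gravity (see \cite{review} for a review).

In Holographic DE (HDE) models the density is fixed by an infrared cut-off $L$ through $\rho_D=3c^2M_p^2L^{-2}$ \cite{li}. Several choices depend only on the Hubble parameter $H$ and its derivatives. These include the Ricci scale \cite{gao}, the Granda-Oliveros (GO) cut-off \cite{go}, the Modified Holographic Ricci DE (MHRDE) \cite{chimento} and the higher-derivative model of Chen \& Jing \cite{chen}.

Gravity is modified if the Universe is a Randall-Sundrum brane \cite{rs}. The Friedmann equation then contains a term quadratic in the density and a dark radiation term $\chi$ \cite{bin}, and energy can pass between brane and bulk. Kiritsis \emph{et al.} \cite{kiritsis} derived the equations for this exchange. For a fluid with constant Equation of State (EoS) parameter, they found that an influx can support de Sitter fixed points with $\chi<0$. Kofinas \emph{et al.} \cite{kofinas} found an accelerating attractor when induced gravity is added. Cai \emph{et al.} \cite{cai} showed that the exchange can imitate phantom DE. Setare \cite{setare} introduced the holographic setting used here, and Sheykhi \cite{sheykhi} studied its agegraphic version.

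Two works are closest to ours. Pasqua, Chattopadhyay \& Myrzakulov \cite{pcm} placed the GO, MHRDE and Chen-Jing models in Setare's setting. They took the low-energy limit, neglected the bulk pressure and prescribed the scale factor. Integrating numerically for selected parameters, they reported that $u=\chi/(\rho_m+\rho_D)$ increases for a power law scale factor and decreases for an emergent one. Feng \& Zhang \cite{fz} found that the quadratic term replaces the Big Rip of Ricci DE by a de Sitter phase. This mechanism is theirs (see also \cite{zhang}, and \cite{belk} for induced gravity). Their model has neither energy exchange nor dark radiation, and their argument combines numerical solutions with high- and low-energy approximations.

In this paper we treat the three models of \cite{pcm} with matter, dark radiation, energy exchange, bulk pressure and high-energy terms all present, and we derive the scale factor from the field equations. The main tool is a single Lyapunov function valid for all three models and for every coupling $b^2>0$. It leads to a sharp threshold for the de Sitter future and to exact limits for $u$ and for the EoS parameter $\omega_D$ (Result \ref{main}). To our knowledge, no such global result was available for these models.

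The paper is organized as follows. Section 2 gives the brane equations. In Section 3 we introduce the DE models and prove boundedness and convergence. In Section 4 we find the scale factors and initial data which lead to them, and we compare with \cite{pcm}. Section 5 contains the Conclusion.

\section{Bulk-brane energy exchange}

In this Section we collect the equations needed later. We consider a spatially flat, $Z_2$-symmetric brane with tension $\sigma>0$ and zero effective cosmological constant, in units $8\pi G_4=1$. The five-dimensional Einstein equations and the junction conditions give, without approximation (see \cite{kiritsis} and Eqs. (19)--(21) of \cite{pcm}):
\begin{align}
\dot\rho+3H(\rho+p)&=T,\\
3H^2&=\rho+\frac{\rho^2}{2\sigma}+\chi,\label{fried}\\
\dot\chi+4H\chi&=-\Big(1+\frac{\rho}{\sigma}\Big)T-2\ell H\,T^5_5.\label{chi}
\end{align}
Here $\ell=\sqrt{6/\sigma}$ is the anti-de Sitter radius, $T=-2T^0_5$ is the flux onto the brane and $T^5_5$ is the normal pressure of the bulk matter at the brane.

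We set $T^5_5=\epsilon T/2$ with a constant $\epsilon\ge0$. The choice $\epsilon=0$ is that of \cite{kiritsis,setare,pcm}. The choice $\epsilon=1$ describes absorbed null radiation, as in a Vaidya-anti-de Sitter bulk \cite{gergely}. The right hand side of Eq. (\ref{chi}) becomes $-gT$, with
\begin{equation}
g=1+\frac{\rho}{\sigma}+\epsilon\ell H.
\end{equation}

The brane carries Dark Matter and DE, so that $\rho=\rho_m+\rho_D$. Following \cite{setare,pcm}, only DE takes part in the exchange:
\begin{equation}
\rho_m=\rho_{m0}a^{-3},\qquad
\dot\rho_D+3H(1+\omega_D)\rho_D=T=3b^2(1+u)H\rho_D,\qquad u=\frac{\chi}{\rho},
\label{exch}
\end{equation}
with $\rho_{m0}>0$ and $b^2>0$. The low-energy equations of \cite{pcm} are the case $\sigma=\infty$, $g=1$. We take $\sigma$ finite unless we say otherwise, and we write
\begin{equation}
\gamma=3b^2,\qquad \Theta=1+\frac{\gamma}{4}.
\end{equation}

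\section{The three DE models in the bulk-brane interaction}

We now show that each model closes the equations, and we study the resulting system. The three densities are
\begin{gather}
\rho_{GO}=3c^2(\alpha H^2+\beta\dot H),\qquad
\rho_{MHRDE}=\frac{2}{\alpha-\beta}\Big(\dot H+\frac{3\alpha}{2}H^2\Big),\nonumber\\
\rho_{higher}=3c^2\Big(\alpha H^2+\beta\dot H+\varrho\frac{\ddot H}{H}\Big).
\end{gather}
Let $N=\ln a$, with $N=0$ today, and denote $d/dN$ by a prime or by $\partial$. Put $E=3H^2$. Since $\dot H=E'/6$ and $\ddot H/H=E''/6$, all three densities have the form
\begin{equation}
\rho_D=P(\partial)E,\qquad P(s)=A+Bs+Cs^2,
\end{equation}
with the following coefficients:
\[
\begin{array}{l|ccc}
 & A & B & C\\ \hline
\text{GO} & c^2\alpha & c^2\beta/2 & 0\\
\text{MHRDE} & \alpha/(\alpha-\beta) & 1/[3(\alpha-\beta)] & 0\\
\text{Chen-Jing} & c^2\alpha & c^2\beta/2 & c^2\varrho/2
\end{array}
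\]
We assume throughout that $A>0$, $B>0$ and $C\ge0$. This includes every parameter choice made in \cite{pcm}.

With $\psi=-\chi$, Eqs. (\ref{fried})--(\ref{exch}) become
\begin{align}
CE''+BE'+AE&=\rho-\rho_m,\label{e1}\\
\psi'&=-4\psi+\gamma g(1+u)\rho_D,\label{e2}\\
\rho+\frac{\rho^2}{2\sigma}&=E+\psi,\label{e3}
\end{align}
where $u=-\psi/\rho$ and $g=1+\rho/\sigma+\epsilon\sqrt{2E/\sigma}$. This is a closed system for $X=(E,E',\psi)$. When $C=0$, the middle entry is omitted from $X$ and from all similar vectors. The scale factor is therefore fixed by the initial data, and the EoS parameter follows from
\begin{equation}
\omega_D=-1-\frac{\rho_D'}{3\rho_D}+b^2(1+u),\qquad
\rho_D'=\frac{E'+\psi'}{1+\rho/\sigma}+3\rho_m.\label{eos}
\end{equation}
We follow a solution for $N\ge0$ as long as it stays in the \emph{physical region} $H>0$, $\rho_D>0$. We call it \emph{eternal} if it stays there for all $N\ge0$. The letter $K$ denotes positive constants independent of $N$.

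We first bound $u$. Wherever $\chi\ge0$, Eq. (\ref{e2}) gives
\begin{equation}
(a^4\chi)'\le-\gamma a^4\rho_D<0.\label{drain}
\end{equation}
Hence $\chi$ vanishes at most once, and $\chi\le\max(\chi_0,0)\,a^{-4}$. Using $\rho>\rho_m$ for the upper bound and $E>0$ for the lower one, we get
\begin{equation}
-1-\frac{\rho}{2\sigma}<u\le\frac{\max(\chi_0,0)}{\rho_{m0}\,a}.\label{ubound}
\end{equation}

Next, let $\bar\rho$ be the maximum of $\rho$ on $[0,N]$. The roots of $P$ have negative real part and $0<\rho_D\le\bar\rho$. Variation of constants in Eq. (\ref{e1}) thus gives $E+|E'|\le K(1+\bar\rho)$ on $[0,N]$. Eq. (\ref{e2}) gives $\psi'<0$ whenever $\psi>\rho$, so $\psi\le\max(\psi_0,\bar\rho)$. Eq. (\ref{e3}) now yields
\begin{equation}
\frac{\bar\rho^{\,2}}{2\sigma}\le K(1+\bar\rho).
\end{equation}
Therefore $\rho$, $E$ and $E'$ are bounded, and so is $\psi$, because $\psi>-E$. The equations and their derivatives then bound $\psi'$, $\rho'$, $E''$ and, if $C>0$, also $E'''$. If the solution stops at a finite $N$, then $X$ has a limit, which must lie on the boundary of the physical region. We have proved:

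\begin{result}\label{bounded}
For all initial data, $H$, $\dot H$, $\rho_D$, $\chi$ and the pressure $\omega_D\rho_D$ stay bounded while the solution is in the physical region. In particular, there is no Big Rip. A solution is either eternal, or it reaches $H=0$ or $\rho_D=0$ at a finite value of $a$.
\end{result}

We now construct the Lyapunov function. Eq. (\ref{e2}) can be written as
\begin{equation}
\psi'=\Phi-\gamma g(1+u)\rho_m,\qquad \Phi(\rho,\psi)=-4\psi+\gamma g(\rho-\psi),
\end{equation}
where $E$ is eliminated from $g$ by Eq. (\ref{e3}). The function $\Phi$ is continuous on the set $\rho\ge0$, $E\ge0$.

Fix $\psi\ge0$. Then $\Phi<0$ for $\rho<\psi$, while for $\rho\ge\psi$ it increases strictly from $-4\psi$ to infinity. It therefore has a unique zero $\rho=R(\psi)$, which depends continuously on $\psi$ and satisfies
\begin{equation}
R(\psi)=\Big(1+\frac{4}{\gamma g}\Big)\psi\ge\psi,\label{R}
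\end{equation}
with $g$ evaluated at that zero. For $\psi<0$ we have $\Phi>0$, and we put $R(\psi)=0$. In both cases $(\rho-R)\Phi\ge0$, with equality only if $\Phi=0$ or $\rho=0$.

We define
\begin{equation}
V=\frac C2E'^2+\frac A2E^2-\frac{\rho^2}{2}-\frac{\rho^3}{3\sigma}+\int_0^\psi R(x)\,dx.\label{V}
\end{equation}
By Eq. (\ref{e3}), the derivative of $\rho^2/2+\rho^3/(3\sigma)$ is $\rho(E'+\psi')$. Hence
\begin{align}
V'&=E'(CE''+AE-\rho)-(\rho-R)\psi'\nonumber\\
&=-BE'^2-(\rho-R)\Phi+\rho_m\big[\gamma g(1+u)(\rho-R)-E'\big].\label{Vp}
\end{align}
The square bracket is bounded, by Eq. (\ref{ubound}) and Result \ref{bounded}.

Consider an eternal solution. Since $V$ is bounded and $\rho_m$ is integrable in $N$, the non-negative functions $E'^2$ and $(\rho-R)\Phi$ are integrable. They are also uniformly continuous. Barbalat's lemma states that a uniformly continuous function whose integral over $[0,\infty)$ converges tends to zero \cite{khalil}. Thus $E'\to0$ and $(\rho-R)\Phi\to0$. If $C>0$, the same lemma gives $E''\to0$.

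By Eq. (\ref{e1}), every limit point has $\rho=AE$. It also has $\Phi=0$ or $\rho=0$. In the latter case $E=\psi=0$, so again $\Phi=0$. Every limit point is therefore a fixed point:
\begin{equation}
E'=0,\qquad\rho=AE,\qquad\Phi=0.\label{fix}
\end{equation}
One solution is the empty state $X=0$. For any other, let $h=\ell H>0$. Then $\rho/\sigma=Ah^2/2$ and $g=1+\epsilon h+Ah^2/2$, while $\Phi=0$ means $1+u=4/(4+\gamma g)$. Dividing Eq. (\ref{fried}) by $\rho$, we obtain
\begin{equation}
\frac1A=\frac{4}{4+\gamma g}+\frac{Ah^2}{4},
\end{equation}
or equivalently
\begin{equation}
\frac{\gamma A^3}{8}h^4+\frac{\gamma\epsilon A^2}{4}h^3+A\Big(\Theta A-\frac\gamma2\Big)h^2-\gamma\epsilon h+4(A-\Theta)=0.\label{quartic}
\end{equation}
So there are finitely many fixed points. The set of limit points of a bounded solution is connected, and hence it is a single point. We have proved:

\begin{result}\label{conv}
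Every eternal solution converges, either to the empty state or to a de Sitter state given by a positive root of Eq. (\ref{quartic}).
\end{result}

In particular, $H$ cannot oscillate with a persistent amplitude, even in the Chen-Jing model.

\section{Scale factors}

In this Section we determine which limit is reached, and with it the late-time scale factor. We define
\begin{equation}
\lambda_*=\min\Big(3,\frac{B}{2C}\Big),\qquad \lambda_*=3\ \text{ if } C=0.
\end{equation}
We call a solution \emph{DE-driven} if it is eternal and $a^\lambda H^2$ is unbounded for some $\lambda<\lambda_*$. For the GO and MHRDE models, this only requires $H^2$ to exceed the matter law $a^{-3}$ by some power of $a$. If $B>4C$, it holds for every eternal solution which eventually keeps accelerating, since $a^2H^2$ then increases. Sufficient conditions on the initial data are given in Section \ref{data}.

\subsection{De Sitter form of the scale factor}

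We count the positive roots of Eq. (\ref{quartic}) with Descartes' rule of signs. If $A<\Theta$, the coefficients change sign once, so there is exactly one root. If $A\ge\Theta$, the coefficient of $h^2$ is at least
\[
\Theta\Big(\Theta^2-\frac\gamma2\Big)=\Theta\Big(1+\frac{\gamma^2}{16}\Big)>1.
\]
For $A=\Theta$ there is then one root if $\epsilon>0$ and none if $\epsilon=0$. For $A>\Theta$ there are at most two. In this last case the left hand side exceeds $h^2-\gamma\epsilon h+4(A-\Theta)$, so there is no root when $A\ge\Theta+(\gamma\epsilon/4)^2$.

A solution which converges to a root $h_*$ has $\rho_D'\to0$. With $g_*=g(h_*)$, Eq. (\ref{eos}) gives
\begin{equation}
H\to H_*=\frac{h_*}{\ell},\qquad u\to-\frac{\gamma g_*}{4+\gamma g_*},\qquad
\omega_D\to-1+\frac{4b^2}{4+\gamma g_*}.\label{dS}
\end{equation}
For $\epsilon=0$ and $A<\Theta$, Eq. (\ref{quartic}) is quadratic in $h^2$, and we find
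\begin{equation}
\frac{3AH_*^2}{\sigma}=\frac{\rho_*}{\sigma}=g_*-1=\frac{8(\Theta-A)}{2\Theta A-\gamma+\sqrt{(2\Theta A+\gamma)^2-8\gamma A^2}}.\label{closed}
\end{equation}
For Ricci DE ($A=2c^2$) and $\gamma\to0$, this becomes $H_*^2=\sigma(1-2c^2)/(6c^4)$, which is the value found in \cite{fz}.

\subsection{Power law and intermediate forms of the scale factor}\label{power}

We now consider a DE-driven solution with $X\to0$. Eqs. (\ref{e1})--(\ref{e3}) can be written as
\begin{align}
(P(\partial)-1)E-\psi&=f_1\equiv-\rho_m-\frac{\rho^2}{2\sigma},\label{f1}\\
\psi'+4\psi-\gamma E&=f_2\equiv\gamma\Big[(g-1)(\rho-\psi)-\frac{\rho^2}{2\sigma}-g(1+u)\rho_m\Big].\label{f2}
\end{align}
By Eq. (\ref{ubound}), $|f_1|+|f_2|\le K(\rho_m+|X|^{3/2})$. The eigenvalues of the linear part are the roots of
\begin{equation}
Q(s)=(s+4)(P(s)-1)-\gamma.
\end{equation}
Let $\phi(s)=Q(s)/(s+4)$. Then
\[
\operatorname{Im}\phi(s)=\Big(B+2C\operatorname{Re}s+\frac{\gamma}{|s+4|^2}\Big)\operatorname{Im}s.
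\]
The bracket is positive for $\operatorname{Re}s\ge-\lambda_*$, and on the real axis it equals $d\phi/ds$. This half-plane therefore contains at most one root, which is real and simple. When there is a root larger than $-\lambda_*$, we call it $s_+$. Since $\phi(0)=A-\Theta$, the root $s_+$ exists whenever $A\le\Theta$, and it has the sign of $\Theta-A$. For $C=0$,
\begin{equation}
s_+=\frac{1-A-4B+\sqrt{(1-A+4B)^2+4\gamma B}}{2B}.\label{splus}
\end{equation}

We split $X=\xi v+\eta$, where
\begin{gather}
v=\Big(1,\,s_+,\,\frac{\gamma}{s_++4}\Big),\qquad
\xi=\frac{(s_++4)\big[CE'+(B+Cs_+)E\big]+\psi}{\Delta},\nonumber\\
\Delta=(s_++4)(B+2Cs_+)+\frac{\gamma}{s_++4}>0.
\end{gather}
Here $v$ is the eigenvector of $s_+$, and $\eta$ lies in the complementary invariant subspace. Direct differentiation gives
\begin{equation}
\xi'=s_+\xi+\frac{(s_++4)f_1+f_2}{\Delta}.\label{xi}
\end{equation}
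If $s_+$ does not exist, we put $\xi=0$ and $\eta=X$.

We use an invariant cone argument of a standard kind \cite{hartman}. Let $\lambda<\lambda_*$ be such that $a^\lambda E$ is unbounded. Choose $\lambda_1\in(\lambda,\lambda_*)$, with $d\equiv(\lambda_1+s_+)/2>0$ if $s_+$ exists. The eigenvalues acting on $\eta$ have real part below $-\lambda_1$. In a suitable Euclidean norm we thus have $|\eta|'\le-\lambda_1|\eta|+K(\rho_m+|X|^{3/2})$, with right derivatives understood where $\eta=0$.

Put $y=|\eta|+K_0\rho_m$. Since $\rho_m'=-3\rho_m$ and $\lambda_1<3$, any sufficiently large $K_0$ gives
\begin{equation}
y'\le-\lambda_1y+K|X|^{3/2},\qquad |\xi'-s_+\xi|\le d\,y+K|X|^{3/2}.\label{ineq}
\end{equation}
Suppose that $|\xi|\le y$ for all large $N$. Then $y'\le(-\lambda_1+o(1))y$, so $a^\lambda E\to0$, a contradiction. Hence $s_+$ exists, and $r=y/|\xi|<1$ at arbitrarily late times. Wherever $r\le1$, Eq. (\ref{ineq}) implies
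\begin{equation}
r'\le-2d\,r+d\,r^2+K|X|^{1/2}\le-d\,r+K|X|^{1/2}.\label{cone}
\end{equation}
As $X\to0$, the ratio $r$ eventually stays below $1$, and then it tends to zero. Since $E>0$, we conclude that $\xi$ is eventually positive and that
\begin{equation}
X/\xi\to v,\qquad\rho_m/\xi\to0,\qquad\xi'/\xi\to s_+.\label{asym}
\end{equation}
Eqs. (\ref{f1}), (\ref{f2}) and (\ref{eos}) now show that $E'/E$, $\psi'/\psi$ and $\rho_D'/\rho_D$ all tend to $s_+$. Therefore
\begin{equation}
\frac{\dot H}{H^2}\to\frac{s_+}{2},\qquad
u\to-\frac{\gamma}{s_++4+\gamma},\qquad
\omega_D\to-1-\frac{s_+}{3}+\frac{b^2(s_++4)}{s_++4+\gamma}.\label{scal}
\end{equation}

If $A<\Theta$, then $s_+>0$ and Eq. (\ref{asym}) contradicts $X\to0$. If $A>\Theta$, then $s_+<0$, and integrating $d(1/H)/dt\to-s_+/2$ gives $Ht\to-2/s_+$.

If $A=\Theta$, then $s_+=0$. By Eq. (\ref{asym}), $\xi$ decays more slowly than any exponential, so $\rho_m=o(\xi^2)$. Moreover $E\sim\xi$, $\rho\sim\Theta\xi$ and $\rho-\psi\sim\xi$. Eq. (\ref{xi}) becomes
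\begin{equation}
\Delta\,\xi'\sim
\begin{cases}
\gamma\epsilon\sqrt{2/\sigma}\;\xi^{3/2},&\epsilon>0,\\[2pt]
-2\Theta(1+\gamma^2/16)\,\xi^2/\sigma,&\epsilon=0.
\end{cases}
\end{equation}
The first line contradicts $\xi\to0^+$. The second shows that $NH^2$ tends to a positive constant. Since $H=\dot N$, so does $t^{-2/3}\ln a$. This is an intermediate expansion in the sense of Barrow \cite{barrow}.

For $\sigma=\infty$, the terms $|X|^{3/2}$ and $|X|^{1/2}$ are absent, and Eq. (\ref{ubound}) still bounds $u$. Eqs. (\ref{asym}) and (\ref{scal}) then follow without assuming $X\to0$.

Combining these facts with Result \ref{conv} and the count of de Sitter states, we obtain our main result.

\begin{result}\label{main}
Let $\Theta=1+3b^2/4$. In each of the three models, every DE-driven solution behaves as follows.
\begin{enumerate}
\item[(a)] If $A<\Theta$, or if $A=\Theta$ and $\epsilon>0$, it converges to the unique de Sitter state, with the limits (\ref{dS}).
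\item[(b)] If $A=\Theta$ and $\epsilon=0$, then $t^{-2/3}\ln a$ tends to a positive constant, and the limits (\ref{scal}) hold with $s_+=0$.
\item[(c)] If $A>\Theta$ and $A\ge\Theta+(3b^2\epsilon/4)^2$, the expansion tends to a power law, $Ht\to-2/s_+$, with the limits (\ref{scal}).
\item[(d)] If $\Theta<A<\Theta+(3b^2\epsilon/4)^2$, it either behaves as in (c) or converges to one of at most two de Sitter states.
\end{enumerate}
In every case $u$ has a limit in $(-1,0)$. If $u_0>0$, then $u$ changes sign exactly once.

For the low-energy equations, DE-driven solutions obey (\ref{scal}) for every $A$. When $A<\Theta$ they end in a Big Rip at a finite time $t_s$, with $H(t_s-t)\to2/s_+$.
\end{result}

Case (d) is empty for $\epsilon=0$. For $\epsilon\le1$ and $b^2\le0.025$, its width in $A$ is below $4\times10^{-4}$.

\subsection{Initial data leading to these scale factors}\label{data}

We now give two criteria for a solution to be DE-driven. The first uses a lower barrier, as in the theory of monotone systems \cite{smith}. Let $q=-1-\dot H/H^2$ and $\Omega_D=\rho_D/E$. Assume $B^2\ge4AC$, and suppose that for some $\lambda\in[0,\lambda_*)$
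\begin{equation}
2(1+q_0)<\lambda,\qquad P(-\lambda)\le\Omega_{D0},\qquad
(4-\lambda)\chi_0+\gamma(1+u_0)\rho_{D0}>0.\label{crit}
\end{equation}
The last inequality implies $1+u_0>0$, whatever the sign of $\chi_0$.

Put $\theta=a^{-\lambda}$, $w_1=E-\theta E_0$ and $w_2=\psi-\theta\psi_0$. Wherever $w_1,w_2\ge0$, Eq. (\ref{e3}) and $\theta\le1$ give $\rho\ge\theta\rho_0$. Since $\rho_m\le\theta\rho_{m0}$, it follows that
\begin{equation}
\rho_D\ge\theta\rho_{D0},\qquad
P(\partial)w_1\ge\theta\big[\rho_{D0}-P(-\lambda)E_0\big]\ge0.\label{w1}
\end{equation}
If in addition $w_2=0$, then $(1+u)\rho_D=(\rho-\psi)(1-\rho_m/\rho)\ge\theta(1+u_0)\rho_{D0}$. Using $g\ge1$, we get at such a point
\begin{equation}
w_2'\ge\theta\big[(4-\lambda)\chi_0+\gamma(1+u_0)\rho_{D0}\big]>0.\label{w2}
\end{equation}

Both $w_1$ and $w_2$ start from zero with positive derivative, by Eqs. (\ref{crit}) and (\ref{w2}). Suppose that one of them first returns to zero at some $N_1>0$. Eq. (\ref{w2}) excludes $w_2(N_1)=0$. The roots of $P$ are real, so $P(\partial)$ is a positive multiple of a product of real first order factors. Integrating Eq. (\ref{w1}) one factor at a time gives $w_1(N_1)>0$. Thus no such $N_1$ exists. The bounds $E\ge\theta E_0$ and $\rho_D\ge\theta\rho_{D0}$ persist, and by Result \ref{bounded} the solution is eternal.

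For $\sigma=\infty$ we have $\rho=E+\psi$, and the second inequality in (\ref{w1}) holds with $P(\partial)-1$ in place of $P(\partial)$. It is then enough that $P-1$ has real roots. For $C=0$, the second condition in (\ref{crit}) follows from the first, and $\lambda$ can be taken close to $3$. Finally, Eq. (\ref{drain}) gives $(a^4\chi)'\le-\gamma\rho_{D0}$ while $\chi\ge0$. We have proved:

\begin{result}\label{basin}
If $B^2\ge4AC$, all data satisfying (\ref{crit}) give DE-driven solutions. For $\sigma=\infty$ it suffices that $B^2\ge4C(A-1)$. If $\chi_0>0$, then $u$ reaches zero within $\chi_0/(3b^2\rho_{D0})$ e-folds. In particular, in the GO and MHRDE models every solution with $q_0<1/2$ and $\chi_0\ge0$ is DE-driven.
\end{result}

The second criterion holds for every $C\ge0$. Let $A<\Theta$. The equations are unchanged if $E$, $\psi$, $\rho_m$ and $\sigma$ are rescaled together, so we may use units with $\sigma=1$.

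For small $X$ with $\psi>0$, Eqs. (\ref{R}) and (\ref{V}) give $V=V_2+o(|X|^2)$, where
\[
2V_2=CE'^2+AE^2-(E+\psi)^2+\Big(1+\frac4\gamma\Big)\psi^2.
\]
Using $Q(s_+)=0$, we find
\begin{equation}
2V_2(v)=-s_+\Big[B+\frac{\gamma}{(s_++4)^2}\Big]<0.
\end{equation}
Consider the set $0<\xi\le\xi_1$, $r\le r_1$, with $r_1$ small and then $\xi_1$ small. It lies in the physical region and has $-1<u<0$, so the constants in Eqs. (\ref{ineq}) and (\ref{cone}) are uniform on it. On this set $\xi'\ge s_+\xi/2$ and $V\le-K_1\xi^2$ for some $K_1>0$. Moreover $r'<0$ where $r=r_1$. A solution starting in the set therefore reaches $\xi=\xi_1$, with $V\le-K_1\xi_1^2$.

From that moment the bounds of Section 3 hold with constants independent of the starting point, and Eq. (\ref{Vp}) gives $V'\le K\rho_m$. If the starting value of $\xi$ is small enough, then $\rho_m$ is so small that $V\le-K_1\xi_1^2/2$ from then on. By Eq. (\ref{V}), this keeps $\rho$ above a fixed positive number, which we may assume exceeds $\rho_m$. It also excludes $E=0$. Indeed, there $\psi=\rho+\rho^2/2$, and Eq. (\ref{R}) gives
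\[
V\ge\frac{\psi^2}{2}-\frac{\rho^2}{2}-\frac{\rho^3}{3}\ge0.
\]
The solution is thus eternal and cannot tend to $X=0$. By Result \ref{conv}, it converges to the de Sitter state.

Now take a DE-driven solution of the low-energy equations. By Section \ref{power}, it has $\xi>0$ and $r<r_1$ at some $N_1$. By continuous dependence on $[0,N_1]$, the same is true for the full equations with the same data and large $\sigma$. In units with $\sigma=1$, the value $\xi(N_1)$ tends to zero as the tension grows. Hence:

\begin{result}\label{rip}
Let $A<\Theta$, with any $C\ge0$ and $\epsilon\ge0$. The de Sitter state attracts a non-empty open set of data. If the data $(X_0,\rho_{m0})$ give a DE-driven solution of the low-energy equations, and hence a Big Rip, then for all sufficiently large $\sigma$ they give an eternal solution of the full equations which converges to the de Sitter state.
\end{result}

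\subsection{Prescribed power law and emergent scale factors}

We next test the scale factors of \cite{pcm} in the low-energy equations used there. Once $a(t)$ is chosen, $\rho_m$, $\rho_D$ and $\chi$ are all determined, and Eq. (\ref{e2}) becomes a constraint. Since $1+u=E/\rho$ for $\sigma=\infty$, it reads, for either sign of $H$:
\begin{equation}
\rho Z=-\gamma\rho_mE,\qquad Z\equiv(\partial+4)(\rho-E)-\gamma E=Q(\partial)E+\rho_m.\label{constraint}
\end{equation}

For $a\propto(t_s-t)^n$ we have $E\propto a^s$, with $s=-2/n$. In terms of $x=\rho_m/E$, the constraint is $(P(s)+x)(Q(s)+x)=-\gamma x$. This quadratic equation forces $x$ to be constant, so $n=2/3$.

For the emergent scale factor $a\propto(e^{\mu t}+\nu)^m$, with $\mu,\nu,m>0$, put $z=\nu/(e^{\mu t}+\nu)$ and $j=3m$. Then
\[
E=E_\infty(1-z)^2,\qquad\rho_m=Mz^j,\qquad\partial=-\frac zm\frac{d}{dz},
\]
with $E_\infty,M>0$. Each of $\rho$ and $Z$ is the sum of $Mz^j$ and a polynomial of degree at most two. By analyticity, Eq. (\ref{constraint}) extends from any interval to all $z>0$. As $z\to0$ we have $\rho\to AE_\infty$, so $Z\sim-(\gamma/A)Mz^j$. Unless $j=1$ or $j=2$, this is impossible, because the coefficient of $z^j$ in $Z$ is $M>0$.

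For $j=1$ or $2$, both $\rho$ and $Z$ are polynomials of degree at most two, and their product is a non-zero multiple of $z^j(1-z)^2$. Hence $\rho=AE_\infty(1-z)$ or $\rho=AE_\infty(1-z)^2$. By its definition, $Z=\partial\rho$ at $z=1$. The zero of $\rho Z$ at $z=1$ is therefore simple in the first case, and of order at least three in the second. It should be double, so both cases are excluded.

\begin{result}\label{nogo}
In none of the three models does an emergent scale factor, or a power law with $n\neq2/3$, solve the low-energy equations on a time interval.
\end{result}

The curves of \cite{pcm} use $n=1.4$ or the emergent form. They therefore do not describe solutions of the complete system with conserved Dark Matter.

\subsection{Particular values of the parameters}

We finally substitute in Eqs. (\ref{dS}), (\ref{closed}), (\ref{splus}) and (\ref{scal}) the limiting cases considered in \cite{pcm}, with $c^2=0.818$, $b^2=0.025$ and $\epsilon=0$. The threshold is $\Theta=1.01875$, and DE-driven solutions have the following limits:
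\[
\begin{array}{l|c|l|c|c}
\text{Model }(\alpha,\beta)&A&\text{Late-time expansion}&u&\omega_D\\ \hline
\text{GO }(0.8502,\,0.4817)&0.695&\text{de Sitter},\ \rho_*\approx0.95\,\sigma&-0.035&-0.976\\
\text{GO }(2,\,1)&1.636&Ht\to1.35&-0.029&-0.482\\
\text{MHRDE }(4/3,\,1)&4&Ht\to0.68&-0.065&0
\end{array}
\]
The first row uses the values of $\alpha$ and $\beta$ fitted in \cite{wang}. For this row, the low-energy equations give $s_+\approx1.61$ and a Big Rip with $\omega_D\to-1.51$. For large tension the full solution follows this phantom phase for many e-folds. It then crosses $\omega_D=-1$ from below and settles at $\omega_D\approx-0.976$.

\section{Conclusion}

We have studied the GO, MHRDE and Chen-Jing models on a brane which exchanges energy with the bulk, without prescribing the scale factor or taking the low-energy limit. All solutions are bounded while they remain in the physical region, and all eternal solutions converge.

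For zero bulk pressure, the fate of a DE-driven Universe depends only on the sign of $A-1-3b^2/4$. The expansion tends to the de Sitter form when this quantity is negative, to $\ln a\propto t^{2/3}$ when it vanishes, and to a power law when it is positive. Bulk pressure can change this classification only for $0\le A-\Theta\le(3b^2\epsilon/4)^2$. In the de Sitter case, the limit of $\omega_D$ lies strictly between $-1$ and $-1+b^2$. In all cases the parameter $u$ tends to a negative constant. For the GO and MHRDE models, these conclusions apply to every Universe which accelerates today with non-negative dark radiation.

Our results concern the homogeneous equations on the brane, with the DE density and the exchange law assumed to hold at all energies. The conditions of Section \ref{data} are sufficient, and we have not classified the data which leave the physical region. The behavior of perturbations remains open. So does the global extension of the bulk, where $\chi<0$ corresponds to a negative mass parameter.

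\end{document}
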